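\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Positive cycles that are not nef modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\P{\mathbf{P}}
\def\qed{\ QED }
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Pic{\mathrm{Pic}}
\def\Spec{\mathrm{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

A line bundle with a metric of positive curvature is ample, by Kodaira,
and ampleness is an open condition in any family, including a family
over the integers. So curvature has consequences in positive
characteristic. If a divisor on a smooth projective variety over a
number field has a K\"ahler form in its class, then for all but
finitely many primes it has positive degree on every curve in the
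reduction, whether or not that curve lifts to characteristic zero.

This paper decides whether the same holds for cycles of higher
codimension. Call a cycle of codimension $k$ {\it positive} if its
cohomology class contains a $(k,k)$-form that is positive definite
as a hermitian form on $\Lambda^kTX$. A positive cycle has positive
degree on every complex subvariety of dimension $k$, and it lies in
the interior of the nef cone. Must it be nef modulo almost all primes,
or at least modulo infinitely many?

For divisors and curves the answer is yes, by known results
(Lemma \ref{easy}). We show that the first statement fails in every other
case: for all $2\leq k\leq n-2$, there is a positive cycle of
codimension $k$ on a smooth projective $n$-fold which is not nef modulo
any prime $p\equiv 3\pmod 4$ (Theorem \ref{fermat}). The second
statement fails too. There is a positive cycle of codimension 2 on a
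smooth projective 7-fold which is nef modulo only finitely many primes
(Theorem \ref{all}). Thus the nef cones of the reductions need not
approach the nef cone in characteristic zero as $p$ tends to infinity.

The closest earlier work is that of Debarre, Ein, Lazarsfeld and Voisin,
who used semipositive forms on abelian varieties to find nef classes
that are not pseudoeffective \cite{DELV}. We take from them the idea of
building nef classes from holomorphic 2-forms. See also
\cite{Ottem}, and \cite{FuL} for the general theory of these cones.
On the boundary of a cone, differences between the characteristics are
well known. Brenner's example on the Fermat quintic curve gives a nef
line bundle which is not nef modulo infinitely many primes
\cite{Brenner}. Keel and Sadun showed that for $g\geq 3$ the moduli
space $A_g$ has no complete subvariety of codimension $g$ over $\C$,
although it has one in every positive characteristic \cite{KS}. Our
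examples differ in being stable under small changes of the class.
We have not found the question above posed or treated in print.

The failure can be put to use in characteristic zero. Ampleness of a
vector bundle does persist modulo large primes, so its Chern classes
must be nonnegative on subvarieties that exist only in characteristic
$p$. In this way we prove an inequality for nef vector bundles on the
square of the complex Fermat quartic (Theorem \ref{chern}). It shows
that the classes which are nef by the theorem of Fulton and Lazarsfeld
\cite{FL} span a cone that misses some positive classes.

The main tool is supersingular reduction. The intersection form of a
surface is positive on the real classes of type $(2,0)+(0,2)$. When that
part of the cohomology becomes algebraic modulo $p$, the Hodge index
theorem makes the form negative on the new divisors. The same contrast
lies behind the non-liftable automorphisms of K3 surfaces found by
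Esnault and Oguiso \cite{EO}. To reach almost all primes, we find a
version of the argument which does not need complex multiplication
(Lemma \ref{linear}), and apply it over a complete Shimura curve.

\section{Notation}
\label{notation}

Cycles have rational coefficients. A cycle of codimension $k$ on a
smooth projective variety over an algebraically closed field is
{\it nef} if it has nonnegative degree on every subvariety of
dimension $k$.

A real $(k,k)$-form on a complex manifold can be written locally as
$$u=i^{k^2}\sum_{I,J}u_{IJ}\,dz_I\wedge d\overline{z}_J,$$
with $(u_{IJ})$ a hermitian matrix. We call $u$ {\it semipositive} or
{\it positive} if this matrix is everywhere positive semidefinite or
positive definite, respectively. For example, $\tau\wedge\overline{\tau}$
is semipositive for every $(2,0)$-form $\tau$, and the powers of a
K\"ahler form are positive. Products of semipositive forms are
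semipositive, and a semipositive $(k,k)$-form has nonnegative integral
over every compact subvariety of dimension $k$. A cycle is
{\it positive} if its class contains a closed positive form.

Let $X$ be a smooth projective variety over a number field $K\subset\C$,
with a smooth projective model over some ring $O_K[1/N]$. For each prime
$\mathfrak{p}$ of that ring, there is a specialization homomorphism from
the Chow ring of $X$ to that of the geometric fiber over $\mathfrak{p}$.
It is compatible with pullbacks and with degrees of zero-cycles
\cite[section 20.3]{Fulton}. A cycle is {\it nef modulo $\mathfrak{p}$}
if its specialization is nef. Changing the model affects only finitely
many primes.

We use the following consequence of Riemann-Roch, valid in any
characteristic. Let $H$ be an ample divisor on a smooth projective
surface. Then every $\R$-divisor $D$ with $D^2\geq 0$ and $D\cdot H>0$
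is {\it pseudoeffective}, meaning that its numerical class is a limit of
classes of effective $\Q$-divisors.

\section{Divisors and curves}

We first record why there are no examples in codimension 1 or in
dimension 1. In particular, there are none on varieties of dimension at
most 3.

\begin{lemma}
\label{easy}
Let $X$ be a smooth projective variety of dimension $n$ over a number
field $K\subset\C$. A positive cycle $\alpha$ on $X$ of codimension $1$
or $n-1$ is nef modulo all but finitely many primes.
\end{lemma}

{\bf Proof. }In codimension 1, this is Kodaira's embedding theorem
together with openness of ampleness. In codimension $n-1$, we use the
theorem of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}. It
says that the cone of nef curve classes on $X_{\C}$ is the closed convex
cone spanned by the classes $\mu_*(A_1\cdots A_{n-1})$, where
$\mu:X'\to X_{\C}$ is birational, $X'$ is smooth and projective, and the
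$A_j$ are ample.

Since $\alpha$ is in the interior of that cone, it is
numerically equivalent to a finite positive combination of such classes.
Numerical and homological equivalence agree for curves over $\C$
\cite{Lieberman}. Spread out the finitely many $\mu$ and $A_j$ over a
finitely generated $O_K$-algebra, and localize so that on all geometric
fibers $\mu$ is birational and the $A_j$ are ample. Then the classes
$\mu_*(A_1\cdots A_{n-1})$ are nef on all fibers. Homological equivalence
is preserved by specialization, and so $\alpha$ is nef on all fibers.
\qed

\section{The square of the Fermat quartic}
\label{k3}

In this section we give examples of the smallest possible dimension.

Let $S\subset\P^3$ be the surface $x_0^4+x_1^4+x_2^4+x_3^4=0$ over
$K=\Q(\zeta_8)$. It has good reduction at all odd primes. Write $H$ for
the hyperplane class, so that $H^2=4$. We need two classical facts.
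First, $S_{\C}$ has Picard number 20, and its rational N\'eron-Severi
group $N$ is spanned by lines defined over $K$ \cite{SSV}. Second, the
reduction of $S$ in characteristic $p\equiv 3\pmod 4$ has geometric
Picard number 22 \cite{Shioda}.

Since $h^{1,1}(S)=20$, we have an orthogonal decomposition
$$H^2(S_{\C},\Q)=N\oplus T,\qquad T_{\C}=H^{2,0}\oplus H^{0,2}.$$
Choose a holomorphic 2-form $\sigma$ with
$\int_S\sigma\wedge\overline{\sigma}=1$. Subscripts 1 and 2 will denote
pullback by the two projections $S\times S\to S$. Let
$e_1,\ldots,e_{20}$ be divisors over $K$ forming a basis of $N$, and let
$e_1^*,\ldots,e_{20}^*$ be the dual basis for the intersection form.
Define a cycle of codimension 2 on $S\times S$ by
$$\alpha_0=\Delta-\sum_{j=1}^{20}e_j\times e_j^*,$$
where $\Delta$ is the diagonal.

\begin{lemma}
\label{semi}
The class of $\alpha_0$ contains the semipositive form
$(\sigma_1+\sigma_2)\wedge(\overline{\sigma}_1+\overline{\sigma}_2)$.
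\end{lemma}

{\bf Proof. }The surface $S$ has no odd cohomology. So the class of
$\Delta$ is $\sum x\times x^*$, where $x$ runs through a basis of
$H^*(S,\C)$ and $x^*$ through the dual basis. Take the basis consisting of
$1$, $\sigma\overline{\sigma}$, $\sigma$, $\overline{\sigma}$ and the
$e_j$. The dual basis consists of $\sigma\overline{\sigma}$, $1$,
$\overline{\sigma}$, $\sigma$ and the $e_j^*$. Hence the class of
$\alpha_0$ is
$$\sigma_2\overline{\sigma}_2+\sigma_1\overline{\sigma}_1
+\sigma_1\overline{\sigma}_2+\overline{\sigma}_1\sigma_2,$$
which is the product in the statement. \qed

\begin{theorem}
\label{fermat}
Let $2\leq k\leq n-2$, and let $X=S\times S\times\P^{n-4}$. Write $L$
for the hyperplane class on the last factor, and let $A=H_1+H_2+L$.
For every rational number $\epsilon$ with $0<\epsilon<1/(4k(k-1))$, the
cycle
$$\alpha=\alpha_0L^{k-2}+\epsilon A^k$$
is positive, and it is not nef modulo any prime of residue
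characteristic $p\equiv 3\pmod 4$.
\end{theorem}

{\bf Proof. }The first term has a semipositive representative by Lemma
\ref{semi}, and the second has a positive one. So $\alpha$ is positive.

Let $S_0$ be the geometric reduction of $S$ at such a prime.
Specialization preserves intersection numbers, so it embeds $N$ in the
rational N\'eron-Severi group of $S_0$. Let $M$ be the orthogonal
complement, which has dimension 2. Since $H$ is in $N$ and is ample on
$S_0$, the Hodge index theorem shows that $M$ is negative definite.
Choose $\delta\in M_{\R}$ with $\delta^2=-4$, and let $D=H+\delta$.
Then $D^2=0$ and $D\cdot H=4$, so $D$ is pseudoeffective.

On $S_0\times S_0$, we have
$$\alpha_0\cdot(D\times D)
=D^2-\sum_j(D\cdot e_j)(D\cdot e_j^*)=0-H^2=-4,$$
because the orthogonal projection of $D$ to $N_{\R}$ is $H$. Let
$\Lambda$ be a linear subspace of dimension $k-2$ in $\P^{n-4}$. Then
$$A^k\cdot(D\times D\times\Lambda)=k(k-1)(D\cdot H)^2=16k(k-1).$$
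It follows that
$$\alpha\cdot(D\times D\times\Lambda)=-4+16k(k-1)\epsilon<0.$$
The same inequality holds for an effective $\Q$-divisor close enough to
$D$. Therefore $\alpha$ has negative degree on
$C\times C'\times\Lambda$ for some irreducible curves $C$ and $C'$ on
$S_0$. \qed

\medskip

{\bf Remark. }If one only asks for a class in the interior of the nef
cone, then ordinary jumps of the Picard number already give examples
in families over $\C$. For any smooth quartic surface $S'$, let
$P_j=H_j^2/4$ and
$$\beta=\Big(\Delta-P_1-P_2-\frac{1}{4}H_1H_2\Big)
+\frac{21}{2}(P_1+P_2).$$
For very general $S'$, every surface $Z\subset S'\times S'$ acts on the
21-dimensional primitive cohomology by a scalar $\lambda$. With $\sigma$
normalized as above,
$$\beta\cdot Z=\frac{21}{2}(2\lambda+P_1\cdot Z+P_2\cdot Z)
=\frac{21}{2}\int_Z(\sigma_1+\sigma_2)\wedge
(\overline{\sigma}_1+\overline{\sigma}_2)\geq 0.$$
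So $\beta+\epsilon(H_1+H_2)^2$ is in the interior of the nef cone for
$\epsilon>0$. For $\epsilon<1/8$, the proof of Theorem \ref{fermat} shows
that it is not nef whenever $S'$ has Picard number greater than 1. Here
nefness comes from a shortage of Hodge classes. This is why we work with
the stronger, pointwise condition of positivity.

\section{Chern classes of nef vector bundles}

Kleiman showed that an ample vector bundle $V$ of rank at least 2 on a
smooth projective surface over an algebraically closed field satisfies
$0<c_2(V)<c_1(V)^2$ \cite{Kleiman}. This is the degree 2 case of the
Fulton-Lazarsfeld inequalities \cite{FL}. It implies that $c_2(V)$ and
$c_1(V)^2-c_2(V)$ are nef for a nef bundle $V$ on any smooth projective
variety. By applying Kleiman's theorem in characteristic $p$, we get an
inequality over $\C$ which nefness of these classes does not imply.
We keep the notation of section \ref{k3}.

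\begin{theorem}
\label{chern}
Let $V$ be a nef vector bundle on the complex fourfold $S\times S$, and
let $c$ be either $c_2(V)$ or $c_1(V)^2-c_2(V)$. Let $h$ and $h'$ be
ample $\R$-divisors on $S_{\C}$ with $h^2=h'^2=1$. Then
$$\bigg|\int_{S\times S}c\wedge\sigma_1\wedge\overline{\sigma}_2\bigg|
\leq c\cdot(h\times h').$$
\end{theorem}

{\bf Proof. }Let $A=H_1+H_2$, and let $m$ be a positive integer. The
$\Q$-twisted bundle $V\langle A/m\rangle$ is ample, meaning that
$O_{P(V)}(m)\otimes O(A)$ is ample on $P(V)$
\cite[section 6.2]{Lazarsfeld}. Let $\beta$ be the class $c_2$ or
$c_1^2-c_2$ of this twisted bundle. Since $\beta$ tends to $c$ as $m$
tends to infinity, it suffices to prove the inequality for $\beta$.

Define an endomorphism $\beta_*$ of $H^2(S,\Q)$ by
$(\beta_*x)\cdot y=\beta\cdot(x\times y)$. It is a morphism of Hodge
structures, and so it preserves $N$ and $T$. We have
$\beta_*\sigma=\lambda\sigma$ and
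$\beta_*\overline{\sigma}=\overline{\lambda}\overline{\sigma}$, where
$$\lambda=\int_{S\times S}\beta\wedge\sigma_1\wedge\overline{\sigma}_2.$$
So $|\lambda|^2=\det(\beta_*|_T)$ is rational, and
\begin{equation*}
(\beta_*x)^2=|\lambda|^2x^2\qquad\text{for all }x\in T.
\tag{1}
\end{equation*}
Since $\beta$ is nef, we can assume that $\lambda\neq 0$.

Extend $V$ to a vector bundle on $(S\times S)_R$, for a finitely
generated subring $R$ of $\C$ containing $\zeta_8$ and $1/2$. After
localizing $R$, the twisted bundle $V\langle A/m\rangle$ is ample on all
fibers. Every sufficiently large prime is the residue characteristic of
a closed point of $\Spec(R)$. Choose a closed point of characteristic
$p\equiv 3\pmod 4$, and let $S_0$ be the geometric fiber of $S$ there.

Let $C$ and $C'$ be irreducible curves on $S_0$. Choose finite covers of
them by smooth projective curves, of degrees divisible by $m$. The
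pullback of $H$ to each cover is the $m$th power of a line bundle. So
the pullback of $V\langle A/m\rangle$ to the product of the two covers is
an ample vector bundle. Kleiman's theorem (or a trivial argument in rank
1) gives $\beta\cdot(C\times C')\geq 0$. Passing to limits, we find that
\begin{equation*}
\beta\cdot(D\times D')\geq 0
\tag{2}
\end{equation*}
for all pseudoeffective $\R$-divisors $D$ and $D'$ on $S_0$.

As before, the rational N\'eron-Severi group of $S_0$ is $N\oplus M$,
with $M$ negative definite of dimension 2. Smooth and proper base change
identifies $H^*(S_0,\Q_2)$ with $H^*(S_{\C},\Q_2)$, and likewise for the
squares, compatibly with products and with Chern classes. This
identifies $M\otimes\Q_2$ with $T\otimes\Q_2$, both being the orthogonal
complement of $N$. The reduction of $\beta$ is an algebraic
correspondence, so it takes divisors to divisors. It also preserves
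$N$ and $T\otimes\Q_2$. Therefore it preserves $M$, and equation (1)
holds for all $x\in M$, hence for all $x\in M_{\R}$.

Choose $\delta\in M_{\R}$ with $\delta^2=-1$, and let
$\delta'=\beta_*\delta/|\lambda|$. Then $\delta'^2=-1$. The classes
$h+\delta$ and $h'+\delta'$ have square zero and positive intersection
with $H$, so they are pseudoeffective. By (2),
$$0\leq\beta_*(h+\delta)\cdot(h'+\delta')
=\beta\cdot(h\times h')+|\lambda|\,\delta'^2
=\beta\cdot(h\times h')-|\lambda|.$$
\qed

\begin{corollary}
For rational $0<\epsilon<1/8$, the positive cycle
$\alpha_0+\epsilon(H_1+H_2)^2$ on the complex fourfold $S\times S$ is not
in the closed convex cone spanned by the classes $c_2(V)$ and
$c_1(V)^2-c_2(V)$ of all nef vector bundles $V$.
\end{corollary}

{\bf Proof. }For $h=h'=H/2$, the inequality of Theorem \ref{chern}
defines a closed convex cone of classes. For the given cycle, the left
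side is 1 by Lemma \ref{semi}, and the right side is $8\epsilon$. \qed

\section{Complex and quaternionic positivity}
\label{algebra}

The cycle $\alpha_0$ depends on the Picard number of $S$ being maximal,
so it does not deform with $S$. This section gives the linear algebra
for an example that does move in a family.

Let $U$ be the space of real symmetric $6\times 6$ matrices. We evaluate
an element $Q$ of the symmetric square $S^2U$ in two ways. First, send
$g\in U$ to the real $(1,1)$-form
$$\omega(g)=i\sum_{a,b}g_{ab}\,dz_a\wedge d\overline{z}_b$$
on $\C^6$. Using the wedge product, $Q$ gives a real $(2,2)$-form
$\omega(Q)$.

Second, let $\HH$ be the quaternions. Give the space of hermitian
$2\times 2$ matrices over $\HH$ the real symmetric bilinear form with
\begin{equation*}
\begin{pmatrix}a&b\\ \overline{b}&d\end{pmatrix}\cdot
\begin{pmatrix}a&b\\ \overline{b}&d\end{pmatrix}=2(ad-b\overline{b}).
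\tag{3}
\end{equation*}
For a $6\times 2$ matrix $F$ over $\HH$, send $g\in U$ to the hermitian
matrix $\overline{F}^{\,t}gF$. Using the bilinear form (3), $Q$ gives a
real number $Q(F)$. This is a homogeneous polynomial of degree 4 in the
real coordinates of $F$.

\begin{lemma}
\label{linear}
There are an element $Q\in S^2U$ and a $6\times 2$ matrix $F$ over $\HH$
such that $\omega(Q)$ is a positive form and $Q(F)<0$.
\end{lemma}

{\bf Proof. }Let $t_{ab}=(E_{ab}+E_{ba})/2\in U$, where the $E_{ab}$ are
the matrix units. For a real skew-symmetric $6\times 6$ matrix $\eta$,
define
\begin{align*}
\tau_\eta&=\sum_{a<b}\eta_{ab}\,dz_a\wedge dz_b,\\
Q_\eta&=\sum_{a,b,c,d}\eta_{ab}\eta_{cd}\,t_{ac}t_{bd}
=2\sum_{a<b,\;c<d}\eta_{ab}\eta_{cd}\,(t_{ac}t_{bd}-t_{ad}t_{bc}).
\end{align*}
Here the products of the $t$'s are taken in $S^2U$.

We first compute $\omega(Q_\eta)$. Write
$$[ab|cd]=dz_a\wedge dz_b\wedge d\overline{z}_c\wedge d\overline{z}_d
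=(i\,dz_a\wedge d\overline{z}_c)\wedge(i\,dz_b\wedge d\overline{z}_d).$$
Then
$$\omega(t_{ac})\wedge\omega(t_{bd})
=\frac{1}{4}\big([ab|cd]+[cd|ab]+[ad|cb]+[cb|ad]\big).$$
After renaming the indices, this gives
$$\omega(Q_\eta)=\frac{1}{2}\sum_{a,b,c,d}
(\eta_{ab}\eta_{cd}+\eta_{ad}\eta_{cb})\,[ab|cd].$$
The form $[ab|cd]$ is skew in $c$ and $d$. So we can replace
$\eta_{ad}\eta_{cb}$ by its skew part in $c$ and $d$, which is
$(\eta_{ab}\eta_{cd}-p_{abcd}(\eta))/2$, where
$$p_{abcd}(\eta)=\eta_{ab}\eta_{cd}-\eta_{ac}\eta_{bd}+\eta_{ad}\eta_{bc}.$$
Since $\sum\eta_{ab}\eta_{cd}[ab|cd]=4\tau_\eta\wedge\overline{\tau}_\eta$,
the result is
\begin{equation*}
\omega(Q_\eta)=3\,\tau_\eta\wedge\overline{\tau}_\eta
-\frac{1}{4}\sum_{a,b,c,d}p_{abcd}(\eta)\,[ab|cd].
\tag{4}
\end{equation*}
The Pfaffian $p_{abcd}(\eta)$ is alternating in its four indices. For
$a<b<c<d$, it is the coefficient of
$dz_a\wedge dz_b\wedge dz_c\wedge dz_d$ in
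$\tau_\eta\wedge\tau_\eta/2$.

For $r\in\{1,2,3\}$, write $r'=r+3$. Consider the four forms
$$\tau_0=\sum_{r=1}^3dz_r\wedge dz_{r'},\qquad
\tau_{rs}=dz_r\wedge dz_s+dz_{r'}\wedge dz_{s'}\quad(1\leq r<s\leq 3),$$
and let $Q_0$ and $Q_{rs}$ be the corresponding elements $Q_\eta$. We have
$$\tau_0\wedge\tau_0
=-2\sum_{r<s}dz_r\wedge dz_s\wedge dz_{r'}\wedge dz_{s'}
=-\sum_{r<s}\tau_{rs}\wedge\tau_{rs}.$$
So the Pfaffian terms cancel when we add up the four equations (4).
That is, the element $Q'=Q_0+\sum_{r<s}Q_{rs}$ satisfies
$$\omega(Q')=3\Big(\tau_0\wedge\overline{\tau}_0
+\sum_{r<s}\tau_{rs}\wedge\overline{\tau}_{rs}\Big),$$
which is semipositive.

Now let $u_1,u_2,u_3$ be the quaternions $1,\mathbf{i},\mathbf{j}$. Let
$F$ be the matrix with columns $(u_1,u_2,u_3,0,0,0)$ and
$(0,0,0,u_1,u_2,u_3)$. Write
$$f_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
f_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
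\kappa(b)=\frac{1}{2}\begin{pmatrix}0&b\\ \overline{b}&0\end{pmatrix}.$$
By (3), $f_1\cdot f_1=f_2\cdot f_2=0$, $f_1\cdot f_2=1$, and
$\kappa(b)\cdot\kappa(c)=-\mathrm{Re}(b\overline{c})/2$. The map
$g\mapsto\overline{F}^{\,t}gF$ sends
$$t_{rs}\mapsto\delta_{rs}f_1,\qquad
t_{r's'}\mapsto\delta_{rs}f_2,\qquad
t_{rs'}\mapsto\kappa(\overline{u}_ru_s).$$
Here $\overline{u}_ru_r=1$, while for $r\neq s$ the quaternion
$\overline{u}_ru_s=-\overline{u}_su_r$ has norm 1. So
$t_{rr'}t_{ss'}$ takes the value $-1/2$ at $F$ for all $r$ and $s$, and
$t_{rs'}t_{sr'}$ takes the value $1/2$ for $r\neq s$. From the formulas
\begin{align*}
Q_0&=2\sum_{r,s}(t_{rs}t_{r's'}-t_{rs'}t_{sr'}),\\
Q_{rs}&=2(t_{rr}t_{ss}-t_{rs}^2)+2(t_{r'r'}t_{s's'}-t_{r's'}^2)
+4(t_{rr'}t_{ss'}-t_{rs'}t_{sr'}),
\end{align*}
we read off
$$Q_0(F)=2\Big(3+\frac{3}{2}-3\Big)=3,\qquad
Q_{rs}(F)=4\Big(-\frac{1}{2}-\frac{1}{2}\Big)=-4.$$
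Thus $Q'(F)=3-12=-9$.

Finally, let $I\in U$ be the identity matrix, with square $I^2$ in
$S^2U$. The form $\omega(I^2)$ is positive, and
$I^2(F)=(3f_1+3f_2)\cdot(3f_1+3f_2)=18$. So $Q=Q'+I^2/4$ has
$\omega(Q)$ positive and $Q(F)=-9/2$. \qed

\section{Failure modulo almost all primes}

We now realize the two evaluations of section \ref{algebra} on the
complex fibers and the supersingular fibers of one abelian scheme.

\begin{theorem}
\label{all}
There are a smooth projective variety $X$ of dimension $7$ over a number
field $K$ and a cycle $\alpha$ of codimension $2$ on $X$ with the
following properties.

(1) $\alpha$ is a rational linear combination of products of two divisors.

(2) $\alpha$ is positive for every embedding of $K$ in $\C$.

(3) For all but finitely many primes $\mathfrak{p}$ of $K$, $\alpha$ is
not nef modulo $\mathfrak{p}$.
\end{theorem}

{\bf Proof. }Let $B$ be an indefinite quaternion division algebra over
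$\Q$, with a maximal order $O_B$. Let $Y$ be a geometric component of the
Shimura curve for $B$ with a sufficiently fine level structure
\cite{Buzzard}. What we need is that $Y$ is a smooth projective curve
over a number field $K$, and that it carries a non-isotrivial abelian
scheme $\mathcal{A}\to Y$ of relative dimension 2, with an action of
$O_B$ and a polarization whose Rosati involution preserves $B$. That
involution is positive. So we can fix an isomorphism
$B\otimes\R\cong M_2(\R)$ which takes it to the transpose.

Let $X=\mathcal{A}\times_Y\mathcal{A}\times_Y\mathcal{A}$, with
projection $\pi:X\to Y$ and product polarization
$\psi:X\to\widehat{X}$. The algebra $M_3(B)$ acts on $X$ up to isogeny.
Its symmetric elements form a rational structure $U_{\Q}$ on the space
$U\subset M_6(\R)$. Pull back the Poincar\'e bundle by
$(1,\psi\circ g)$ and divide by 2. This defines a linear map
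$$D:U_{\Q}\to\Pic(X)\otimes\Q$$
such that, on every geometric fiber of $\pi$, the homomorphism to the
dual abelian variety associated to $D(g)$ is $\psi\circ g$. (See
\cite{Mumford} for the facts on abelian varieties used here.)

For the fixed matrix $F$ of Lemma \ref{linear}, both conditions on $Q$
are open. So we can take $Q$ to be in $S^2U_{\Q}$. Applying $D$ and the
intersection product to $Q$ gives a cycle $\gamma$ of codimension 2 on
$X$. Choose ample divisors $A$ on $X$ and $\xi$ on $Y$. We will take
$$\alpha=\gamma+m\,\pi^*\xi\cdot A$$
for a large integer $m$. Property (1) is then clear.

We use the following observation twice. Let $W$ be a vector space of
dimension 2 over $\C$ or $\HH$ with a positive definite hermitian form.
Suppose that the algebra $M_2(\R)$ acts linearly on $W$, with the
transpose acting as the adjoint. Then $W$ has an orthonormal basis in
which the action is the standard one. Indeed, take a unit vector $w$ in
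the image of $E_{11}$, together with $E_{21}w$.

To prove (2), embed $K$ in $\C$, and let $y\in Y(\C)$. Apply the
observation to the Lie algebra of $\mathcal{A}_y$, with the hermitian
form of the polarization. We get coordinates $z_1,\ldots,z_6$ on the Lie
algebra of $X_y$ in which the translation-invariant form representing
$D(g)$ is $\omega(g)/2$, for all $g\in U_{\Q}$.

Every line bundle on $X_{\C}$ has a smooth hermitian metric whose
curvature is translation-invariant on each fiber. To get one, start with
any metric and multiply it by $e^{\varphi}$, where on each fiber
$\varphi$ is the unique function of mean zero which makes the curvature
harmonic. The function $\varphi$ is smooth on $X_{\C}$, since it solves
a smooth family of Poisson equations. It follows that $\gamma$ is
represented by a closed real $(2,2)$-form $u$ whose restriction to each
fiber is $\omega(Q)/4$, a positive form.

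Let $\omega_X$ and $\omega_Y$ be K\"ahler forms representing $A$ and
$\xi$. The hermitian form on $\Lambda^2TX$ given by
$\pi^*\omega_Y\wedge\omega_X$ is positive semidefinite, with kernel
$\Lambda^2\ker(d\pi)$. The form $u$ is positive definite on that kernel.
By compactness of the unit sphere bundle of $\Lambda^2TX$, the form
$u+m\,\pi^*\omega_Y\wedge\omega_X$ is positive for all large $m$. We
choose $m$ large enough for each of the finitely many embeddings of $K$.

To prove (3), spread out all the data over a ring $O_K[1/N]$. Let
$\mathfrak{p}$ be any prime of that ring, of residue characteristic $p$,
and let $Y_0$ be the geometric fiber of $Y$. The determinant of the Hodge
bundle of $\mathcal{A}$ has positive degree on $Y$, since the family is
not isotrivial. So it has positive degree on $Y_0$. The Hasse invariant
is a section of its $(p-1)$st power, and therefore vanishes at some point
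$y\in Y_0$. At that point, $\mathcal{A}_y$ has $p$-rank at most 1. The
rational $p$-adic Tate module of $\mathcal{A}_y$ is a module over
$B\otimes\Q_p$, so the $p$-rank is even, hence zero. An abelian surface
of $p$-rank zero is supersingular. By Oort
\cite[Theorem 4.2]{Oort}, $\mathcal{A}_y$ is therefore isogenous to
$E^2$, for a supersingular elliptic curve $E$.

Identify $E$ with its dual, and $\End(E)\otimes\R$ with $\HH$. Then
$W=\Hom(E,\mathcal{A}_y)\otimes\R$ is a right $\HH$-vector space of
dimension 2. It has a positive definite hermitian form, which sends
$(f,f')$ to the composite of $f'$, the polarization, and $\widehat{f}$.
The algebra $M_2(\R)$ acts on $W$, with the transpose as the adjoint.
By the observation, we can identify $\Hom(E^2,X_y)\otimes\R$ with the
space of $6\times 2$ matrices over $\HH$ in such a way that, for a
homomorphism $G:E^2\to X_y$, the divisor $G^*D(g)$ corresponds to the
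symmetric endomorphism $\overline{G}^{\,t}gG$ of $E^2$.

Under this correspondence, the intersection form on $E^2$ is given by
equation (3). Indeed, a divisor with the matrix shown there is
numerically equivalent to
$$a\,(0\times E)+d\,(E\times 0)+(1\times b)^*\mathcal{P},$$
where $\mathcal{P}$ is the Poincar\'e bundle. The last term is orthogonal
to the other two and has square $-2\deg(b)=-2b\overline{b}$.

The divisor $\pi^*\xi$ is trivial on $X_y$. We conclude that
$\deg(G^*\alpha)=Q(G)$ for every homomorphism $G:E^2\to X_y$. The
homogeneous polynomial $Q$ is negative at the real point $F$. So it is
negative at a nearby point of $\Hom(E^2,X_y)\otimes\Q$, and after
clearing denominators, at an actual homomorphism $G$. By the projection
formula, the image of $G$ is a surface on which $\alpha$ has negative
degree. \qed

\section{Questions}

Three questions are left open by these arguments. The first concerns the
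primes at which the Picard number of the Fermat quartic does not jump.

{\bf Question. }Is the cycle $\alpha_0$ on $S\times S$ nef modulo the
primes $p\equiv 1\pmod 4$?

Our method gives no information there. A positive answer, together with
Theorem \ref{fermat}, would show that the cones of classes on $S\times S$
which are nef modulo $p$ have no limit as $p$ tends to infinity.

A $(k,k)$-form is {\it strongly positive} if at each point it lies in the
interior of the convex cone spanned by products of semipositive
$(1,1)$-forms. For $2\leq k\leq n-2$, this is more restrictive than the
positivity used in this paper.

{\bf Question. }Is a cycle whose class contains a closed strongly
positive form nef modulo almost all primes?

Finally, the statement of Theorem \ref{chern} makes sense for every
projective K3 surface, although the proof needs infinitely many primes of
supersingular reduction.

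{\bf Question. }Does the inequality of Theorem \ref{chern} hold on the
square of an arbitrary complex projective K3 surface?

\end{document}
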